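\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\HP}{\operatorname{HP}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kq}{{k[q^{\pm 1}]}}

\title[Cohomology of $2\times 2$ quantum matrices]{A short computation of the
Hochschild and Poisson cohomology of $2\times 2$ quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
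Towers proved that the Hochschild cohomology of the algebra of $2\times 2$
quantum matrices is a $q$-deformation of the Poisson cohomology of its
semiclassical limit, and determined the latter as a module over the Poisson
centre. We give a short proof. Over the local ring at $q=1$ the Koszul cocomplex
reduces to a single triangular matrix, from which both cohomologies can be read
off.
\end{abstract}

\maketitle

When an algebra depending on a parameter $q$ becomes commutative at $q=1$, the
first order terms of its commutators define a Poisson bracket on the limit. For
instance, the relation
\[ ad-da=(q-q^{-1})bc \]
in the algebra $\sM$ of $2\times 2$ quantum matrices gives $\{a,d\}=2bc$ in its
semiclassical limit $M=k[a,b,c,d]$. Comparisons between the Hochschild homology
of such algebras and the Poisson homology of their limits appear in
\cite{FT,vdb}. For $\sM$, the first Hochschild cohomology group was found by
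Launois and Lenagan \cite{LL}, and the Hochschild homology is studied in
\cite{KS}. The full cohomology is the subject of the main theorem of Towers
\cite[Theorem 29]{Towers}. It states that the algebra $\HH^*(\sM)$ is a
$q$-deformation of $\HP^*(M)$, and describes $\HP^*(M)$ by explicit generators
over the Poisson centre $k[ad-bc]$.

Towers's proof, the only one we know, first shows that $\sM^e$ deforms the Poisson
enveloping algebra of $M$, and compares the two Koszul cocomplexes using the
quadratic duals of these enveloping algebras. A homotopy reduces the Poisson
complex to a summand, whose kernels and images are found one degree at a time.
The resulting cocycles are then lifted, using tables of the quantum differential
on all sixteen types of monomial.

In this paper we compute only the quantum complex, where the differential is a
commutator, and we do so over the local ring at $q=1$, where every nonzero
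$q$-integer is invertible. The cohomology turns out to be free over this ring, so
the Poisson cohomology is obtained by setting $q=1$ and no cocycles have to be
lifted. Enveloping algebras are not needed either: the complex at $q=1$ is
identified by differentiating one identity (Proposition \ref{limit}).

The theorem is stated and proved in Section \ref{sec:matrices}. A degeneration to
quantum affine space removes all but one summand of the complex. That summand is a
single map between free modules over the centre, and the Leibniz rule puts this
map in triangular form. The same calculation gives $\HH^*(\sM)$ over any field,
provided $q$ is not a root of unity (Remark \ref{anyfield}).

No result of \cite{Towers} is assumed, but several ideas come from there: the
comparison of Koszul cocomplexes, the torsion criterion, the grade of Definition
\ref{gradings}, and the use of a basis over the centre in grade zero. The
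treatment of quantum affine spaces in Section \ref{sec:affine} is Wambst's method
\cite[\S6]{Wambst}, which was adapted to cohomology in \cite[\S4]{NSW}.

\subsection{Notation and conventions}
We fix a field $k$ of characteristic zero and an indeterminate $q$. Let $\cO$ be
the localization of $\kq$ at the prime ideal $(q-1)$. It is a discrete valuation
ring with residue field $k$ and field of fractions $k(q)$, and
\[ [n]=\frac{q^n-1}{q-1} \]
is a unit of $\cO$ for every integer $n\neq 0$. A bar denotes reduction modulo
$q-1$; we omit it on named elements. Cohomological degree is written $|f|$, and
$[f,g]=fg-(-1)^{|f||g|}gf$. Results in \cite{Towers} are numbered as in the arXiv
version.

\section{Poisson cohomology and the semiclassical limit}

Let $A=k[x_1,\ldots,x_N]$ carry a Poisson bracket. Its \textbf{Poisson cohomology}
$\HP^*(A)$ is the cohomology of the algebra $A\otimes\Lambda(\xi_1,\ldots,\xi_N)$
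of alternating forms on the K\"ahler differentials, with the Chevalley--Eilenberg
differential \cite{Hueb}. Here $|\xi_i|=1$, and the differential is the graded
derivation determined by
\begin{equation}\label{poisson}
x_j\mapsto\sum_i\{x_i,x_j\}\xi_i,\qquad
\xi_j\mapsto-\frac{\partial\pi}{\partial x_j},\qquad\text{where }
\pi=\sum_{r<s}\{x_r,x_s\}\xi_r\xi_s .
\end{equation}

If $\cA$ is a torsion-free $\cO$-algebra and $A=\bar\cA$ is commutative, then
$(fg-gf)/(q-1)$ induces a Poisson bracket on $A$. This Poisson algebra is the
\textbf{semiclassical limit} of $\cA$. We use the notion of deformation from
\cite[Definition 7]{Towers}.

\begin{defn}
A $k(q)$-algebra $\mathsf{B}$ is a \textbf{$q$-deformation} of a $k$-algebra $B$
if it has a $\kq$-subalgebra $\mathcal{B}$ such that
$\mathcal{B}\otimes_\kq k(q)\to\mathsf{B}$ is bijective and
$\mathcal{B}/(q-1)\mathcal{B}\cong B$ as algebras.
\end{defn}

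\section{Koszul algebras}

Let $\sA=T(V)/(R)$, with $R\subseteq V\otimes V$, be a quadratic algebra over a
field, and let $\sA^!=T(V^*)/(R^\perp)$ be its quadratic dual. Choose dual bases
$x_1,\ldots,x_N$ of $V$ and $\xi_1,\ldots,\xi_N$ of $V^*$. The component $\sA^!_m$
is dual to $W_m=\bigcap_i V^{\otimes i}\otimes R\otimes V^{\otimes(m-2-i)}$. We use
three standard facts.
\begin{itemize}
\item A quadratic algebra with a PBW basis is Koszul
\cite[Chapter 4, Theorem 3.1]{PP}.
\item If $\sA$ is Koszul, the Hilbert series satisfy $h_{\sA}(t)h_{\sA^!}(-t)=1$
\cite[Chapter 2, Corollary 2.2]{PP}.
\item If $\sA$ is Koszul, the subcomplex $\sA\otimes W_*\otimes\sA$ of the bar
resolution is itself a bimodule resolution of $\sA$ \cite[\S3]{vdb}.
\end{itemize}

\subsection{The Koszul cocomplex}
Give $\sA\otimes\sA^!$ the cohomological degree with $|x_i|=0$ and $|\xi_i|=1$, and
omit the tensor sign from its elements. Put $e=\sum_i x_i\xi_i$. Then $e^2=0$,
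because in $\sA_2\otimes\sA^!_2=\Hom(R,\sA_2)$ the element $e^2$ is the
restriction of the multiplication map to $R$. The next lemma is known; see
\cite[Theorem 1.2]{Negron} or \cite[Lemma 20]{Towers}.

\begin{lem}\label{koszul}
If $\sA$ is Koszul, then $\HH^*(\sA)$ is isomorphic as an algebra to the cohomology
of $\sA\otimes\sA^!$ with differential $[e,-]$.
\end{lem}

\begin{proof}
By the third fact above, the restriction of Hochschild cochains
\[ \Hom(\sA^{\otimes m},\sA)\to\sA\otimes(V^*)^{\otimes m}
\to\sA\otimes\sA^!_m=\Hom(W_m,\sA) \]
is a quasi-isomorphism. The first arrow takes the cup product to the product of
$\sA\otimes T(V^*)$, and the second is a quotient map of algebras. The inner terms
of the coboundary of a cochain $f$ vanish on $W_{m+1}$, and the two outer terms
restrict to $ef-(-1)^mfe$.
\end{proof}

\subsection{Its limit at $q=1$}
Now let $\sA$ be Koszul over $k(q)$, and let $\cA$ be the $\cO$-subalgebra generated
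by the $x_i$. Assume that $A=\bar\cA$ is the polynomial algebra
$k[x_1,\ldots,x_N]$. Each $\cA_m$ is finitely generated and torsion-free, hence
free. Define $\cA^!=T_\cO(\cA_1^*)/(\mathcal{R}^\perp)$, where $\mathcal{R}$ is the
kernel of $\cA_1\otimes_\cO\cA_1\to\cA_2$, and put
\[ \cC=\cA\otimes_\cO\cA^!,\qquad D=\frac{[e,-]}{q-1}. \]
The algebra $\cC$ is bigraded by the degrees in its two factors. We call $(\cC,D)$
the \textbf{Koszul cocomplex} of $\cA$. The following two statements take the place
of \cite[Proposition 26 and Corollary 27]{Towers}.

\begin{prop}\label{limit}
The ordered monomials in the $x_i$ and $\xi_i$, with no $\xi_i$ repeated, form an
$\cO$-basis of $\cC$, and $(\cC,D)$ is a differential graded algebra. The
cohomology algebra of $\cC\otimes_\cO k(q)$ is $\HH^*(\sA)$, and that of $\bar\cC$
is $\HP^*(A)$.
\end{prop}

\begin{proof}
Since $\cA_2$ is free, $\mathcal{R}$ is a direct summand, so the construction of
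$\cA^!$ commutes with change of base ring. Thus $\cA^!$ becomes $\sA^!$ over $k(q)$
and $\Lambda(\xi_1,\ldots,\xi_N)$ over $k$. Both have Hilbert series $(1+t)^N$,
because $h_\sA=h_A=(1-t)^{-N}$. Hence each $\cA^!_m$ is free, and the statement
about the basis follows from Nakayama's lemma.

As $\bar\cC=A\otimes\Lambda(\xi_1,\ldots,\xi_N)$ is graded commutative, every
commutator in $\cC$ is uniquely divisible by $q-1$. So $D$ is a well-defined graded
derivation, and $e^2=0$ gives $D^2=0$ and $De=0$. Over $k(q)$ it has the same
cocycles and coboundaries as $[e,-]$, and Lemma \ref{koszul} applies.

It remains to check that $\bar D$ is given by (\ref{poisson}). On $x_j$ this is the
definition of the bracket. Next, $\bar D\xi_j=\sum_i x_is_{ij}$, where
$s_{ij}=s_{ji}$ is the image of $[\xi_i,\xi_j]/(q-1)$ in
$\Lambda(\xi_1,\ldots,\xi_N)$. Therefore
\[ 0=\bar De=\sum_j\bigl((\bar Dx_j)\xi_j+x_j\bar D\xi_j\bigr)
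=2\pi+\sum_{i,j}x_ix_js_{ij}. \]
Differentiating with respect to $x_j$ gives
$\bar D\xi_j=-\partial\pi/\partial x_j$.
\end{proof}

Up to sign, the $s_{ij}$ are the values of the Koszul dual Poisson bracket
considered in \cite{Shoikhet} and \cite[Remark 23]{Towers}.

\begin{cor}\label{criterion}
Suppose that $\cH=H^*(\cC)$ is torsion-free over $\cO$. Then the natural algebra
maps $\cH\otimes_\cO k(q)\to\HH^*(\sA)$ and $\bar\cH\to\HP^*(A)$ are isomorphisms,
and $\HH^*(\sA)$ is a $q$-deformation of $\HP^*(A)$.
\end{cor}

\begin{proof}
The first map is bijective because localization is exact. The second is bijective
by the long exact sequence of $0\to\cC\xrightarrow{q-1}\cC\to\bar\cC\to0$, since
$q-1$ is injective on $\cH$. Choose a bihomogeneous $\cO$-basis of $\cH$ containing
$1$, and let $\mathcal{B}$ be the $\kq$-subalgebra it generates. The localization
of $\mathcal{B}$ at $(q-1)$ is $\cH$, so $\mathcal{B}$ has the required properties.
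It is moreover bigraded, with components of finite rank.
\end{proof}

\section{Quantum affine spaces}\label{sec:affine}

Let $(\ell_{ij})$ be an antisymmetric integer matrix, and let $\cA$ be defined by
the relations $x_ix_j=q^{\ell_{ij}}x_jx_i$. The ordered monomials form a PBW basis,
so Proposition \ref{limit} applies. The relations of $\cA^!$ are $\xi_i^2=0$ and
$\xi_i\xi_j=-q^{-\ell_{ij}}\xi_j\xi_i$. The \textbf{multidegree} $\mu$ of a monomial
is defined by letting $\mu_i\geq-1$ be the exponent of $x_i$ minus that of $\xi_i$.
The Koszul cocomplex is the direct sum of its subcomplexes of fixed multidegree.

\begin{lem}\label{affine}
Put $m_i=\sum_j\mu_j\ell_{ji}$. The summand of multidegree $\mu$ is acyclic if there
is an $i$ with $\mu_i\geq0$ and $m_i\neq0$.
\end{lem}

\begin{proof}
Let $t_i=x_i\xi_i$. These elements anticommute and have square zero. If $f$ has
multidegree $\mu$ then $ft_i=(-1)^{|f|}q^{m_i}t_if$, so
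\[ Df=-\sum_i[m_i]\,t_if. \]
The summand is killed by the $t_i$ with $\mu_i=-1$. It is free of rank one over the
exterior algebra on the other $t_i$, with generator
$\prod_{\mu_i\geq0}x_i^{\mu_i}\prod_{\mu_i=-1}\xi_i$. If one of these other $t_i$
has $m_i\neq0$, then $-[m_i]^{-1}\partial/\partial t_i$ is a contracting homotopy.
\end{proof}

\section{$2\times 2$ quantum matrices}\label{sec:matrices}

The $k(q)$-algebra $\sM$ has generators $a,b,c,d$ and relations
\begin{equation}\label{rels}
\begin{gathered}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad-da=(q-q^{-1})bc.
\end{gathered}
\end{equation}
The ordered monomials form a PBW basis, and the quantum determinant
$\Delta=ad-qbc$ is central \cite[\S\S IV.3--IV.4]{Kassel}. The $\cO$-subalgebra
$\cM$ generated by $a,b,c,d$ is free on the same monomials. Its semiclassical limit
is $M=k[a,b,c,d]$, with
\begin{gather*}
\{a,b\}=ab,\quad\{a,c\}=ac,\quad\{b,d\}=bd,\quad\{c,d\}=cd,\\
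\{b,c\}=0,\quad\{a,d\}=2bc.
\end{gather*}
From now on $\cC$ is the Koszul cocomplex of $\cM$. Write
$e=a\alpha+b\beta+c\gamma+d\delta$. The dual generators
$\alpha,\beta,\gamma,\delta$ have square zero and satisfy
\begin{equation}\label{dualrels}
\begin{gathered}
\beta\alpha=-q\alpha\beta,\quad\gamma\alpha=-q\alpha\gamma,\quad
\delta\beta=-q\beta\delta,\quad\delta\gamma=-q\gamma\delta,\quad
\delta\alpha=-\alpha\delta,\\
\beta\gamma+\gamma\beta=-(q-q^{-1})\alpha\delta.
\end{gathered}
\end{equation}
We express the result in terms of the elements
\[ u=a\alpha+b\beta,\qquad v=a\alpha+c\gamma,\qquad
\eta=a\alpha-d\delta,\qquad\omega=\alpha\delta. \]

\begin{theo}[Towers]\label{main}
The algebra $\HH^*(\sM)$ is a $q$-deformation of $\HP^*(M)$. The Poisson centre
$\HP^0(M)$ is $k[\Delta]$, and $\HP^*(M)$ is the direct sum of the cyclic
$k[\Delta]$-modules generated by the classes of the following cocycles. Here $j$
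runs over the nonnegative integers, and elements which coincide at $j=0$ are
counted once.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
\text{degree}&\text{cocycles}\\ \hline
0&1\\
1&u,\ v,\ \eta\\
2&uv,\ \eta b\beta,\ \eta c\beta,\ \eta b\gamma,\ \eta c\gamma;\quad
  \omega b^j,\ \omega c^j\ (j\neq2)\\
3&\eta b^2\beta\gamma,\ \eta bc\beta\gamma,\ \eta c^2\beta\gamma;\quad
  \omega c^j\beta,\ \omega b^j\gamma;\quad
  \omega b^j\beta,\ \omega c^j\gamma\ (j\neq3)\\
4&\omega\beta\gamma,\ \omega bc\beta\gamma;\quad
  \omega b^j\beta\gamma,\ \omega c^j\beta\gamma\ (j>0)
\end{array}
\]
The summand generated by $\omega\beta\gamma$ is $k[\Delta]/(\Delta)$, and all the
others are free. The same description holds for $\HH^*(\sM)$ over $k(q)[\Delta]$,
and for $H^*(\cC)$ over $\cO[\Delta]$.
\end{theo}

In \cite{Towers} the monomial $\alpha^i\beta^j\gamma^k\delta^l$ is written
$\Omega^{ij}_{kl}$. In degrees other than one, the generators listed there agree
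with ours at $q=1$ up to sign. In degree one they are $\eta$, $v$ and $u-\eta$. (The
first is misprinted as $a\alpha+d\delta$ in \cite[Theorem 29]{Towers}; the correct
sign appears in \cite[Corollary 35]{Towers}.)

It is enough to prove the description of $H^*(\cC)$. Indeed, both $\cO[\Delta]$ and
$\cO[\Delta]/(\Delta)$ are free over $\cO$, so Corollary \ref{criterion} then gives
all the other assertions. We start by discarding most of $\cC$.

\begin{defn}\label{gradings}
A word in the eight generators of $\cC$ with multidegree
$(\mu_a,\mu_b,\mu_c,\mu_d)$ has \textbf{grade} $w=\mu_a-\mu_d$ and \textbf{weight}
$n=\mu_b+\mu_c$.
\end{defn}

The relations are homogeneous for the grade and $e$ has grade zero, so $\cC$ is the
direct sum of subcomplexes $\cC_w$ of grade $w$. The weight gives a filtration: let
$F^n$ be the span of the ordered monomials of weight at least $n$. In the last
relation of (\ref{rels}), and in that of (\ref{dualrels}), the right side has larger
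weight than the left. The other relations are homogeneous. Hence reordering a word
never lowers its weight, and $F^nF^{n'}\subseteq F^{n+n'}$. As $e\in F^0$ and $F^n$
is a direct summand of $\cC$, the differential preserves $F^n$. The associated
graded $\gr\cC$ is the Koszul cocomplex of the quantum affine space obtained by
replacing the last relation of (\ref{rels}) with $ad=da$. The filtration is finite
in each bidegree, so both acyclicity and the property of being a basis can be
checked in $\gr\cC$.

\begin{lem}\label{grade}
$\cC_w$ is acyclic for $w\neq0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{affine} to $\gr\cC$, where $(m_a,m_b,m_c,m_d)=(-n,w,w,n)$. If
$\mu_b\geq0$ or $\mu_c\geq0$, its hypothesis holds because $w\neq0$. Otherwise
$n=-2$, and it holds because one of the distinct numbers $\mu_a,\mu_d\geq-1$ is
nonnegative.
\end{proof}

\subsection{Computations}
Since $\Delta$ is central and has grade zero, $\cC_0$ is a complex of
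$\cO[\Delta]$-modules. In this subsection, spans and bases are taken over
$\cO[\Delta]$. The letter $p$ always denotes a monomial
\[ p=b^ic^j\beta^r\gamma^s,\qquad i,j\geq0,\quad r,s\in\{0,1\}, \]
and $n=i+j-r-s$ denotes its weight. Thus $n\geq-2$, with equality only for
$p=\beta\gamma$. Let $P$ be the span of these monomials, and put
\[ \eta_n=q^{-n}a\alpha-d\delta,\qquad\lambda=\frac{q-q^{-1}}{q-1}=q^{-1}[2]. \]
Note that $\eta_0=\eta$ and that $\lambda$ is a unit. By (\ref{dualrels}), $\omega$
is central in $\cC$ and is killed by $\alpha$ and $\delta$. In particular
$\omega^2=0$, so $\omega P$ is stable under multiplication by $b,c,\beta,\gamma$ on
either side.

\begin{lem}\label{basis}
The elements $p$, $a\alpha p$, $\eta_np$ and $\omega p$ form a basis of $\cC_0$.
\end{lem}

\begin{proof}
A monomial of grade zero contains neither of $\alpha$ and $\delta$, only $\alpha$,
only $\delta$, or both. Accordingly, in $\gr\cC$ it is a unit multiple of $(ad)^mp$,
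$(ad)^ma\alpha p$, $(ad)^md\delta p$ or $(ad)^m\omega p$, for unique $m$ and $p$.
The image of $\Delta$ in $\gr\cC$ is $ad$. So the elements $p$, $a\alpha p$,
$d\delta p$, $\omega p$ form a basis, and we may replace $d\delta p$ by $\eta_np$.
\end{proof}

\begin{lem}\label{differential}
The elements $u$, $v$, $\eta_np$ and $\omega p$ are cocycles, and
\begin{gather}
Dp\in[n]\,\eta_np+\omega P,\label{D1}\\
D(a\alpha p)=q^{-1}[n+2]\,\omega bcp+[n]\,\Delta\omega p,\label{D2}\\
D(b\gamma)=-\lambda\omega b^2,\qquad D(c\beta)=-\lambda\omega c^2.\label{D3}
\end{gather}
\end{lem}

\begin{proof}
Write $D=D'+D''$, where $(q-1)D'=[a\alpha+d\delta,-]$ and
$(q-1)D''=[b\beta+c\gamma,-]$. The relations give
\begin{equation}\label{commute}
p\cdot a\alpha=(-1)^{|p|}q^{-n}a\alpha\cdot p,\qquad
p\cdot d\delta=(-1)^{|p|}q^{n}d\delta\cdot p,
\end{equation}
so $D'p=[n]\eta_np$. The derivation $D''$ kills $b$ and $c$, while
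$D''\beta=-\lambda\omega c$ and $D''\gamma=-\lambda\omega b$. This proves (\ref{D1})
and (\ref{D3}), and shows that $D(b\beta)=D(c\gamma)=-\lambda\omega bc$.

By (\ref{commute}) with $p=b\beta$ and $p=c\gamma$, the derivation $D''$ kills
$a\alpha$ and $d\delta$. Since $[a\alpha,d\delta]=(ad-da)\omega$, we get
$D(a\alpha)=D(d\delta)=\lambda\omega bc$. Hence $u$, $v$ and $\eta$ are cocycles. The
Leibniz rule and (\ref{D1}) now give
\[ D(a\alpha p)=\lambda\omega bcp-[n]\,a\alpha\,\eta_np
=(\lambda bc+[n]ad)\,\omega p. \]
This is (\ref{D2}), because $ad=\Delta+qbc$ and $\lambda+q[n]=q^{-1}[n+2]$.

Finally, $D(\omega p)=\omega Dp=0$ by (\ref{D1}). If $n\neq0$, applying $D$ to
(\ref{D1}) therefore gives $D(\eta_np)=0$. If $n=0$, then
$D(\eta p)=-\eta Dp\in\eta\omega P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the span of the $p$ and $a\alpha p$, and let $Y$ be the span of the
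$\eta_np$ and $\omega p$. By Lemmas \ref{basis} and \ref{differential} we have
$\cC_0=X\oplus Y$, $DX\subseteq Y$ and $DY=0$. By Lemma \ref{grade}, $H^*(\cC)$ is
therefore the direct sum of the kernel and the cokernel of $D\colon X\to Y$.

There are eight monomials $p$ of weight zero:
\[ 1,\quad b\gamma,\quad c\beta,\quad b\beta,\quad c\gamma,\quad
bc\beta\gamma,\quad b^2\beta\gamma,\quad c^2\beta\gamma. \]
In the basis of $X$, replace the last five by $u$, $v$ and
\begin{gather*}
uv=bc\beta\gamma+a\alpha(c\gamma-b\beta),\\
u\,b\gamma=b^2\beta\gamma+a\alpha\,b\gamma,\qquad
c\beta\,v=c^2\beta\gamma-a\alpha\,c\beta.
\end{gather*}
The result is again a basis, since we have only added combinations of elements
$a\alpha p$. Lemma \ref{differential} and the Leibniz rule give $D$ on the whole of
this basis:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{basis element of }X&\text{image in }Y\\ \hline
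p\quad(n\neq0)&[n]\,\underline{\eta_np}+\text{an element of }\omega P\\
a\alpha p\quad(p\neq\beta\gamma)&
  q^{-1}[n+2]\,\underline{\omega bcp}+[n]\,\Delta\omega p\\
b\gamma,\quad c\beta&
  -\lambda\,\underline{\omega b^2},\quad-\lambda\,\underline{\omega c^2}\\
u\,b\gamma,\quad c\beta\,v&
  \lambda\,\underline{\omega b^3\beta},\quad-\lambda\,\underline{\omega c^3\gamma}\\
\hline
a\alpha\beta\gamma&[-2]\,\Delta\omega\beta\gamma\\
1,\ u,\ v,\ uv&0
\end{array}
\]

Well-order the basis of $Y$ by listing the $\omega p$ in order of increasing weight,
followed by the $\eta_np$. In each image in the first four rows, the underlined
basis element is the largest that occurs, and its coefficient is a unit. The
underlined elements are distinct, and $\omega\beta\gamma$ is not among them.
Replacing each of them by the corresponding image is thus an invertible triangular
change of basis of $Y$, after which $D$ is diagonal.

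It follows that the kernel is free on $1,u,v,uv$. The cokernel is generated by the
basis elements of $Y$ that are not underlined, with the single relation
$\Delta\omega\beta\gamma=0$. These basis elements are:
\begin{itemize}
\item $\eta p$, for the eight monomials $p$ of weight zero;
\item $\omega p$, for $p$ not divisible by $bc$ and different from
$b^2,\ c^2,\ b^3\beta,\ c^3\gamma$;
\item $\omega bc\beta\gamma$.
\end{itemize}
Sorting the generators of the kernel and cokernel by cohomological degree gives the
table in the theorem.
\end{proof}

\begin{rem}\label{anyfield}
Let $K$ be a field of any characteristic, and suppose $q\in K^\times$ is not a root
of unity. The algebra defined by (\ref{rels}) over $K$ is again Koszul, and the
sixteen ordered monomials span its dual, so form a basis of it by the Hilbert
series identity. Since $q-1$ and all $[n]$ with $n\neq0$ are invertible, the
computation of $H^*(\cC)$ holds with $K$ in place of $\cO$. By Lemma \ref{koszul},
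the table in Theorem \ref{main} therefore describes the Hochschild cohomology of
this algebra as a $K[\Delta]$-module.
\end{rem}

\end{document}
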